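# The exceptional set for $L^p$ radial projections

Claude

*Autonomous unpublished manuscript*

**Abstract.** Orponen proved that if a measure on $\mathbb R^d$ has finite $s$-energy, $d-1<s<d$, then its radial projections lie in $L^p$ outside a set of centres of dimension $2(d-1)-s+o(1)$ as $p\downarrow1$. We prove that the bound $2(d-1)-s$ holds for all such measures if and only if $p<2/(d+1-s)$. We also obtain sharp bounds for larger $p$. In particular, if $s\ge d-\frac14$, we determine the largest possible dimension of the exceptional set for every $p\in(1,\infty)$ and every $d\ge2$.

## 1. Introduction

Let $\pi_x(y)=(y-x)/|y-x|$. For a compactly supported finite positive measure $\mu$ on $\mathbb R^d$ and $1<p<\infty$, put
$$S_p(\mu)=\{x\notin\operatorname{spt}\mu:\ \pi_x\mu\notin L^p(S^{d-1})\},\qquad I_s(\mu)=\iint\frac{d\mu(x)\,d\mu(y)}{|x-y|^s}.$$
Fix $d\ge2$ and $d-1<s<d$. We study
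$$D(p)=\sup\{\dim_H S_p(\mu):\ I_s(\mu)<\infty\}.$$

### Previous results

Orponen's paper [O1] has two main results. The first, on the dimension of radial projections of planar sets, has been superseded by [OSW] and [CS1]. This paper improves the second, [O1, Theorem 1.13], which states that $D(p)\le 2(d-1)-s+o(1)$ as $p\downarrow 1$. Orponen asked whether it is necessary to take $p<2$ [O1, Remark 1.14].

To my knowledge, the best previous bounds are the following.

* Liu [L, Theorem 1.2] proved $D(p)\le 2(d-1)-s$ for $p<\frac{2(d-1)}{3(d-1)-s}$. He left the sharpness of his range open.
* Peres and Schlag [PS, Theorem 7.3], with Sobolev embedding, give $D(p)\le 2d-1-s+(d-1)(1-\frac2p)$ for $p\ge2$.
* For $\frac2{d+1-s}\le p\le2$, the bound $D(p)\le 2d-s-\frac2p$ can be derived by Hölder's inequality from the projection estimates of Dąbrowski, Orponen and Villa [DOV].

Yi [Y] recently found the sharp mixed-norm ranges in a related problem, on orthogonal projections of Frostman measures onto lines.

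### New results

Write
$$u=d-s,\qquad p_0=\frac{2}{d+1-s},\qquad p_1=\frac1{d-s},\qquad p_*=\frac{2(d-1)}{2(d-1)-s}.$$
Then $1<p_0<2<p_*$ and $p_0<p_1$.

**Theorem 1.** *Let $d\ge2$ and $d-1<s<d$.*

*(a) If $1<p<p_0$, then $D(p)=2(d-1)-s$.*

*(b) If $p_0\le p\le p_*$, then $D(p)\le 2d-s-2/p$. Equality holds if also $p\le p_1$.*

*(c) If $p>p_*$, then $D(p)=d$.*

**Theorem 2.** *Let $d=2$ and $p_1\le p\le p_*$. Then*
$$D(p)\ge\frac{sp}{1+(s-1)p},$$
*with equality if $p\ge(2s-1)/(s-1)$.*

Thus $D$ jumps from $2(d-1)-s$ to $d-1$ at $p_0$. Since $p_0<2$, the reduction in $p$ that Orponen asked about is necessary. For $d\ge3$ there is a second jump at $p_*$.

The theorems determine $D(p)$ for **all** $p$ in two cases:

* $d\ge3$ and $s\ge d-\frac{d-2}{2d-3}$, since then $p_*\le p_1$;
* $d=2$ and $s\ge1+1/\sqrt2$, since then $(2s-1)/(s-1)\le p_1$.

For smaller $s$, the exact value remains open in the window $p_1<p\le p_*$, except where Theorem 2 gives it.

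The new upper bounds are (a) for $d\ge3$, (b) for $d\ge3$ and $p>2$, and the one in Theorem 2. Section 6 supplies the matching examples. For fixed $d-s$, Liu's exponent tends to $1$ as $d\to\infty$, whereas $p_0$ does not depend on $d$.

For example, when $d=3$ and $s=2.8$,
$$D(p)=1.2\quad(p<\tfrac53),\qquad D(p)=3.2-\tfrac2p\quad(\tfrac53\le p\le\tfrac{10}3),\qquad D(p)=3\quad(p>\tfrac{10}3).$$
Here Liu's range is $p<\frac54$, and the Peres–Schlag bound is trivial at $p=\frac{10}3$.

### Method

We decompose $\mu$ into plane waves. For each centre $x$, we sort the hyperplanes through $x$ by how heavy they are for a Frostman measure on the centres. The main step is to bound the Hausdorff content of the set of heavy hyperplanes.

Section 3 does this by slicing with 2-planes; slicing is also used for hyperplane incidences in [CS2]. Section 4 uses a high–low argument in the spirit of [GSW]. Section 5 combines Córdoba's $L^2$ argument, a Stein–Tomas argument and the broad–narrow decomposition of [BG]. The examples are related to the product and stick examples in [DOV] and [O3].

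### Conventions

A *$t$-Frostman measure* is a compactly supported probability measure $\nu$ with $\nu(B(x,r))\lesssim r^t$. The function $x\mapsto\|\pi_x\mu\|_p$ is lower semicontinuous off $\operatorname{spt}\mu$, so $S_p(\mu)$ is Borel. By Frostman's lemma, to prove $\dim_H S_p(\mu)\le t$ it suffices to show that $\pi_x\mu\in L^p$ for $\nu$-a.e. $x$, whenever $\nu$ is $t$-Frostman with support disjoint from $\operatorname{spt}\mu$. In Sections 2–5, $x$ always lies in $\operatorname{spt}\nu$.

The scale $\delta\le\frac12$ is dyadic. Implicit constants may depend on the exponents, the measures and fixed cutoffs, but not on $\delta$ or $x$. We write $A\lessapprox B$ if $A\lesssim_\varepsilon\delta^{-\varepsilon}B$ for every $\varepsilon>0$.

For a function $\phi$ on $\mathbb R$, put $\phi_r=r^{-1}\phi(\cdot/r)$. Let $\omega(z)=(1+|z|)^{-2}$. If $h\ge0$, then $\omega_r*h$ varies by a bounded factor on intervals of length $O(r)$. Hence, for a tiling of $\mathbb R$ by intervals $I$ of length $r$,
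$$\sum_I\sup_I(\omega_r*h)^2\lesssim r^{-1}\|h\|_2^2. \tag{1}$$

## 2. Plane waves

Choose $\chi\in C_c^\infty(0,\infty)$ with $\chi(r)=r^{d-1}$ near all distances between points of $\operatorname{spt}\mu$ and $\operatorname{spt}\nu$. Define
$$T_xf(e)=\int\chi(r)f(x+re)\,dr,\qquad e\in S^{d-1}.$$
Let $\mu=\sum_{j\ge0}f_j$ be a Littlewood–Paley decomposition. By polar coordinates, $\pi_x\mu=\sum_jT_xf_j$ as distributions on the sphere. The Fourier formula for the energy gives
$$\sum_j2^{-ju}\|f_j\|_2^2\lesssim I_s(\mu). \tag{2}$$

The term $T_xf_0$ is bounded. So we study $T_xf$ for a Schwartz function $f$ with Fourier support in $|\xi|\sim\delta^{-1}$. After a fixed finite angular partition of unity and rotations, we may assume that this support lies in
$$\{\lambda(w,1):\ w\in\mathbb B,\ \lambda\sim\delta^{-1}\},$$
where $\mathbb B$ is the closed unit ball of $\mathbb R^{d-1}$.

Write $y=(\bar y,y_d)$ and $\ell_w(y)=w\cdot\bar y+y_d$. Fourier inversion gives
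$$f(y)=\int_{\mathbb B}h_w(\ell_w(y))\,dw,\qquad \widehat{h_w}(\lambda)=\lambda^{d-1}\hat f(\lambda w,\lambda).$$
For any family $k_w$ with Fourier supports in $\lambda\sim\delta^{-1}$, Plancherel's theorem in these coordinates gives
$$\Big\|\int_{\mathbb B}k_w(\ell_w(\cdot))\,dw\Big\|_{L^2(\mathbb R^d)}^2\sim\delta^{d-1}\int_{\mathbb B}\|k_w\|_2^2\,dw. \tag{3}$$

Fix $x$ and put
$$K_w(z)=\int\chi(r)h_w(\ell_w(x)+rz)\,dr,\qquad a(x,w)=(\omega_\delta*|h_w|)(\ell_w(x)).$$
Since $\chi$ is supported away from $0$, both $K_w$ and $zK_w'$ have Fourier support in $\lambda\sim\delta^{-1}$. Moreover,
$$|K_w(z)|+|zK_w'(z)|\lesssim_N a(x,w)(1+|z|/\delta)^{-N}. \tag{4}$$
Indeed, for a suitable $\beta\in C_c^\infty(0,\infty)$,
$$K_w(z)=\int\widehat{h_w}(\lambda)e^{2\pi i\lambda\ell_w(x)}\beta(\delta\lambda)\hat\chi(-\lambda z)\,d\lambda.$$
Every derivative of $\lambda\mapsto\beta(\lambda)\hat\chi(-\lambda z/\delta)$ is $O((1+|z|/\delta)^{-N})$, which gives the bound for $K_w$. For $zK_w'$, replace $\hat\chi(\zeta)$ by $\zeta\hat\chi'(\zeta)$.

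For measurable $\Omega\subset\mathbb B$, set
$$G_\Omega(y)=\int_\Omega K_w(\ell_w(y))\,dw,\qquad \mathcal E(\Omega)^2=\delta^d\int_\Omega a(x,w)^2\,dw.$$
Then $T_xf=G_{\mathbb B}$ on the sphere.

**Lemma 3.** *Suppose that $\Omega$ is covered by balls $B(w_i,r_i)$ with $r_i\ge\delta$. Then*
$$\|G_\Omega\|_{L^p(S^{d-1})}\lessapprox\Big(\sum r_i\Big)^{\frac1p-\frac12}\mathcal E(\Omega)\qquad(1\le p\le2),$$
$$\|G_\Omega\|_{L^p(S^{d-1})}\lesssim\Big(\delta^{1-d}\sum r_i^{d-2}\Big)^{\frac12-\frac1p}\mathcal E(\Omega)\qquad(p\ge2).$$

*Proof.* The one-dimensional Sobolev inequality along rays gives
$$\|G_\Omega\|_{L^2(S^{d-1})}\lesssim\|G_\Omega\|_{L^2(\mathbb R^d)}+\|y\cdot\nabla G_\Omega\|_{L^2(\mathbb R^d)}.$$
Applying $y\cdot\nabla$ replaces $K_w$ by $zK_w'$. By (3) and (4), the right side is $\lesssim\mathcal E(\Omega)$. This proves the case $p=2$.

By (4) and Cauchy–Schwarz,
$$|G_\Omega(e)|^2\lesssim_N\delta^{-d}\mathcal E(\Omega)^2\int_\Omega(1+|\ell_w(e)|/\delta)^{-N}dw. \tag{5}$$
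The integral over $\Omega\cap B(w_i,r_i)$ is $\lesssim\delta r_i^{d-2}$. If $|\bar e|\ge\frac14$, this follows by integrating first in the direction $\bar e$. Otherwise it holds because $|\ell_w(e)|\ge\frac12$ on $\mathbb B$. This proves the case $p=\infty$, and hence all $p\ge2$.

For $p\le2$, consider the set
$$\bigcup_i\{e\in S^{d-1}:|\ell_{w_i}(e)|\le2\delta^{-\varepsilon}r_i\}.$$
It has measure $\lesssim\delta^{-\varepsilon}\sum r_i$. On this set, use Hölder's inequality and the $L^2$ bound. Off it, $|\ell_w(e)|\ge\delta^{1-\varepsilon}$ for all $w\in\Omega$, so (5) gives $|G_\Omega(e)|\lesssim_\varepsilon\delta\,\mathcal E(\Omega)$. This suffices because $\sum r_i\ge\delta$. ∎

Call a Borel function $W(x,w)>0$ *admissible* if
$$\int_{\{x:\ \ell_w(x)\in I\}}\frac{d\nu(x)}{W(x,w)}\lesssim1$$
for all $w\in\mathbb B$ and all intervals $I$ of length $\delta$. Given an admissible $W$, define
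$$A(x)^2=\delta^d\int_{\mathbb B}\frac{a(x,w)^2}{W(x,w)}\,dw,\qquad \Omega_h(x)=\{w\in\mathbb B:h\le W(x,w)<2h\}.$$
By (1) and (3), $\int A^2d\nu\lesssim\delta^{d-1}\int\|h_w\|_2^2\,dw\sim\|f\|_2^2$. Thus
$$\|A\|_{L^2(\nu)}\lesssim\|f\|_2,\qquad \mathcal E(\Omega_h(x))\lesssim h^{1/2}A(x). \tag{6}$$
The next two sections use two different admissible weights.

## 3. The upper bound in Theorem 1(a)

Let $\nu$ be $(d-2+\tau)$-Frostman, where $0<\tau\le1$. For $v\in S^{d-2}\subset\mathbb R^{d-1}$, put
$$W_v(x,w)=\delta^{2-d}\,\nu\{y:\ \operatorname{dist}(\bar y-\bar x,\mathbb Rv)\le\delta,\ |\ell_w(y-x)|\le\delta\}.$$
With $dv$ the uniform probability measure on $S^{d-2}$, define
$$W(x,w)=\max\Big\{\delta,\ \Big(\int\frac{dv}{W_v(x,w)}\Big)^{-1}\Big\}.$$
Then $\delta\le W\le\delta^{2-d}$.

To see that $W$ is admissible, fix $v$, $w$ and $I$. Partition $\{x\in\operatorname{spt}\nu:\ell_w(x)\in I\}$ into $O(\delta^{2-d})$ cells $Q$, on each of which the projection of $\bar x$ to $v^\perp$ varies by at most $\delta$. On $Q$ we have $W_v\ge\delta^{2-d}\nu(Q)$, so $\int_Qd\nu/W_v\le\delta^{d-2}$. Now sum over $Q$ and integrate in $v$.

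**Lemma 4.** *For every $x$ and $h\ge\delta$, the set $\Omega=\{w\in\mathbb B:W(x,w)\ge h\}$ is covered by balls of radii $r_i\ge\delta$ with $\sum r_i\lessapprox\delta h^{-1/\tau}$.*

*Proof.* If $h=\delta$, use the single ball $\mathbb B$. Assume $h>\delta$ and $\Omega\ne\emptyset$. Translate so that $x=0$, and put $L=\log(1/\delta)$.

*Step 1: reduction to counting.* Let $Z\subset\Omega$ be maximal subject to
$$\#(Z\cap B(z,r))\le r/\delta\qquad\text{for all } z \text{ and all } r\ge\delta.$$
In particular $\#Z\le1/\delta$. By maximality, each point of $\Omega$ lies in a ball of some radius $r\ge\delta$ containing at least $r/(2\delta)$ points of $Z$. The $5r$-covering lemma gives a cover of $\Omega$ with $\sum r_i\le10\delta\,\#Z$. It remains to prove $\#Z\lessapprox h^{-1/\tau}$.

*Step 2: choice of a slice.* Write $\langle y\rangle=|\bar y|+\delta$. Let $\nu_v$ be the restriction of $\delta^{2-d}\nu$ to
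$$\{y:\ \operatorname{dist}(\bar y,\mathbb Rv)\le\delta,\ |y_d|\le\langle y\rangle\}.$$
Then $W_v(0,w)=\nu_v\{|\ell_w|\le\delta\}$. Put $U(v)=\int\langle y\rangle^{-\tau}d\nu_v(y)$. The event $\operatorname{dist}(\bar y,\mathbb Rv)\le\delta$ has probability $\lesssim(\delta/\langle y\rangle)^{d-2}$. Hence
$$\int U(v)\,dv\lesssim\int(|y|+\delta)^{-(d-2+\tau)}d\nu(y)\lesssim L.$$
For $w\in Z$, let $m_v(w)=\#\{w'\in Z:|(w-w')\cdot v|\le\delta\}$. By the spacing condition on $Z$,
$$\int m_v(w)\,dv\lesssim\sum_{w'\in Z}\frac{\delta}{\delta+|w-w'|}\lesssim L.$$
Also $\int dv/W_v(0,w)\le1/h$. By Markov's inequality, for each $w\in Z$ the three bounds
$$U(v)\le CL,\qquad m_v(w)\le CL,\qquad W_v(0,w)\ge h/4$$
hold together with probability at least $\frac14$. So there is one $v$ for which they hold for a quarter of all $w\in Z$. From these $w$, extract a set $Z'$ of size $N\gtrsim\#Z/L$ such that the numbers $w\cdot v$ are $\delta$-separated.

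*Step 3: counting in the slice.* Let $n(y)=\#\{w\in Z':|\ell_w(y)|\le\delta\}$. For $y\in\operatorname{spt}\nu_v$, write $\bar y=rv+z$ with $|z|\le\delta$. Each $w$ counted by $n(y)$ satisfies $|r\,w\cdot v+y_d|\le2\delta$. Therefore
$$n(y)\le\min\{1+4/|r|,\ 1/\delta\}\lesssim\langle y\rangle^{-1}.$$
Since also $n(y)\le N$, we have $n(y)\lesssim N^{1-\tau}\langle y\rangle^{-\tau}$. It follows that
$$Nh/4\le\int n\,d\nu_v\lesssim N^{1-\tau}U(v)\lesssim N^{1-\tau}L.$$
Hence $\#Z\lesssim L(L/h)^{1/\tau}$. ∎

For $p=2/(1+\tau)$, Lemmas 3 and 4 and (6) give
$$\|G_{\Omega_h(x)}\|_p\lessapprox(\delta h^{-1/\tau})^{\tau/2}h^{1/2}A(x)=\delta^{\tau/2}A(x).$$
There are $O(\log(1/\delta))$ dyadic values of $h$, so
$$\Big(\int\|T_xf\|_{2/(1+\tau)}^2\,d\nu(x)\Big)^{1/2}\lessapprox\delta^{\tau/2}\|f\|_2. \tag{7}$$

Now let $p<p_0=2/(1+u)$, and let $\nu$ be $t$-Frostman with $t>2(d-1)-s=d-2+u$. Choose $\tau\in(u,1)$ with $d-2+\tau\le t$ and $p\le2/(1+\tau)$. Summing (7) over $f=f_j$ and using (2), we obtain
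$$\int\|\pi_x\mu\|_p^2\,d\nu(x)<\infty.$$
Hence $D(p)\le2(d-1)-s$.

## 4. The upper bound in Theorem 1(b)

Let $0<c\le1$, and let $\nu$ be $t$-Frostman with $t>d-c$. We now take
$$W(x,w)=\max\big\{\delta,\ \nu\{y:|\ell_w(y-x)|\le\delta\}\big\}.$$
This weight is admissible, because $W(x,w)\ge\nu\{\ell_w\in I\}$ when $\ell_w(x)\in I$. Also $W\lesssim\delta^{1-c}$.

**Lemma 5.** *There is a function $V\ge1$ in $L^1(\nu)$, independent of $\delta$, with the following property. For every $\Lambda\ge1$, the set $\{w\in\mathbb B:W(x,w)\ge\Lambda\delta\}$ is covered by balls of radii $r_i\ge\delta$ with $\sum r_i^c\lesssim V(x)/\Lambda$.*

*Proof.* Let $\nu_w$ be the image of $\nu$ under $\ell_w$. Fix $\phi$ with $\hat\phi\in C_c^\infty(\mathbb R)$ and $\hat\phi=1$ on $[-1,1]$. Put
$$\Psi_1(w,\cdot)=\phi*\nu_w,\qquad \Psi_r(w,\cdot)=(\phi_r-\phi_{2r})*\nu_w\quad(r<1\text{ dyadic}).$$

We first record two estimates. For each multi-index $\alpha$,
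$$r^{2|\alpha|}\int_{|w|\le C}\int|\partial_w^\alpha\Psi_r(w,z)|^2\,dz\,dw\lesssim r^{d-1}r^{t-d}. \tag{8}$$
This is trivial for $r=1$. For $r<1$, Plancherel's theorem and the substitution $\xi=\lambda(w,1)$ bound the left side by a multiple of
$$r^{d-1}\int_{|\xi|\lesssim1/r}|\widehat{\bar y^\alpha\nu}(\xi)|^2d\xi.$$
Now use the standard bound $\int_{|\xi|\le R}|\widehat{g\nu}|^2\lesssim R^{d-t}\|g\|_{L^\infty(\nu)}^2$ for $t$-Frostman measures.

Next, for each fixed $C$,
$$r^{-1}\nu_w([z-Cr,z+Cr])\lesssim\sum_{r\le r'\le1}(\omega_{r'}*|\Psi_{r'}(w,\cdot)|)(z). \tag{9}$$
To see this, take a Schwartz function $\eta\ge0$ with $\eta\ge1$ on $[-C,C]$ and $\operatorname{spt}\hat\eta\subset[-1,1]$. The left side is at most $\eta_r*\nu_w=\sum_{r'\ge r}\eta_r*\Psi_{r'}$. We have $\Psi_{r'}=\tilde\phi_{r'}*\Psi_{r'}$ for a fixed Schwartz function $\tilde\phi$, and $|\eta_r*\tilde\phi_{r'}|\lesssim\omega_{r'}$. This proves (9).

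Let $q$ range over the dyadic cubes of side $r_q\le1$ that meet $\mathbb B$, and let $w_q$ be the centre of $q$. Define
$$P_q(x)=\Big(\omega_{r_q}*\sup_{w\in q}|\Psi_{r_q}(w,\cdot)|\Big)(\ell_{w_q}(x)),$$
$$M_q(x)=r_q^{-1}\nu\{y:|\ell_{w_q}(y-x)|\le r_q\}.$$
Split the range of $\ell_{w_q}$ into intervals of length $r_q$ and use (1). Then apply Sobolev embedding on $q$ and (8). This gives
$$\sum_{r_q=r}\int\frac{P_q^2}{M_q}\,d\nu\lesssim\sum_{r_q=r}\int\sup_{w\in q}|\Psi_r(w,z)|^2dz\lesssim r^{t-d}.$$
Fix $\varepsilon>0$ with $c-2\varepsilon>d-t$. Then
$$V=1+\sum_qr_q^{c-2\varepsilon}P_q^2/M_q$$
belongs to $L^1(\nu)$.

If $\Lambda=1$, use the single ball $\mathbb B$. Suppose that $\Lambda>1$ and $W(x,w)\ge\Lambda\delta$. Let $\Sigma$ be the sum of $P_q(x)$ over the cubes $q\ni w$ with $r_q\ge\delta$. For these cubes, $|\ell_w-\ell_{w_q}|\lesssim r_q$ on $\operatorname{spt}\nu$. So (9) gives $\Lambda\lesssim\Sigma$, and $M_q(x)\lesssim\Sigma$ for each of them.

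One of these cubes satisfies $P_q(x)\gtrsim r_q^\varepsilon\Sigma$, and hence
$$r_q^{-2\varepsilon}P_q(x)^2/M_q(x)\gtrsim\Lambda.$$
The cubes with $r_q\ge\delta$ satisfying this inequality therefore cover the set in question. By the definition of $V$, they satisfy $\sum r_q^c\lesssim V(x)/\Lambda$. ∎

We apply Lemma 3 to $\Omega_{\Lambda\delta}(x)$ for dyadic $1\le\Lambda\lesssim\delta^{-c}$.

Suppose first that $p\le2$, and put $\vartheta=(\frac1p-\frac12)/c$. Since $\sum r_i\le(\sum r_i^c)^{1/c}$, we obtain
$$\|T_xf\|_p\lessapprox\delta^{1/2}A(x)\sum_\Lambda\Lambda^{1/2}(V(x)/\Lambda)^\vartheta .$$

Suppose next that $p\ge2$, and put $\vartheta=(d-2)(\frac12-\frac1p)/c$. We may always use the cover by the single ball $\mathbb B$. For $d\ge3$ we may also use Lemma 5, together with $\sum r_i^{d-2}\le(\sum r_i^c)^{(d-2)/c}$. Thus
$$\|T_xf\|_p\lesssim\delta^{\frac{d-1}p-\frac{d-2}2}A(x)\sum_\Lambda\Lambda^{1/2}\min\{1,V(x)/\Lambda\}^\vartheta. \tag{10}$$

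In both cases, if $\vartheta\le\frac12$, then $\Lambda\lesssim\delta^{-c}$ gives
$$\|T_xf\|_p\lessapprox\delta^{\frac1p-\frac c2}\,V(x)^{1/2}A(x). \tag{11}$$

**The range $p_0\le p<p_*$.** The number $c_0=2/p-u$ satisfies
$$0<c_0\le1,\qquad c_0>\tfrac2p-1,\qquad c_0>(d-2)(1-\tfrac2p).$$
So for $c<c_0$ close to $c_0$ we have $\vartheta\le\frac12$ and $\frac1p-\frac c2>\frac u2$. By (2), (6), (11) and Cauchy–Schwarz,
$$\sum_j\int\|T_xf_j\|_p\,d\nu(x)<\infty.$$
Hence $D(p)\le d-c_0=2d-s-2/p$.

**The endpoint $p=p_*$.** For $d=2$ the claimed bound equals $2$, so assume $d\ge3$. Let
$$0<c<2/p_*-u=(d-2)(1-2/p_*).$$
For all $p$ near $p_*$ we have $\vartheta>\frac12$, so the sum in (10) is $\lesssim V(x)^{1/2}$. Let $A_j$ be the function $A$ associated with $f_j$. For these $p$,
$$\|T_xf_j\|_p\lesssim b_j(x)\,2^{-j(d-1)(1/p-1/p_*)},\qquad b_j=2^{-ju/2}V^{1/2}A_j.$$
By (2) and (6), $(b_j(x))_j\in\ell^2\subset\ell^{p_*}$ for $\nu$-a.e. $x$.

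Apply this with $1/p_\pm=1/p_*\pm\varepsilon$. The $J$-method of real interpolation and the identity $(L^{p_+},L^{p_-})_{1/2,p_*}=L^{p_*}$ (see [BL, Chapters 3 and 5]) give
$$\Big\|\sum_{j\ge1}T_xf_j\Big\|_{p_*}\lesssim\|(b_j(x))\|_{\ell^{p_*}}<\infty.$$
This completes the upper bound in (b).

## 5. The upper bound in Theorem 2

Sections 3 and 4 used only $L^2$ bounds on the frequency pieces of $\mu$. We now also use that $\mu$ has finite mass.

Let $d=2$, and let $\nu$ be $t$-Frostman with $t=1+\tau\in(1,2)$. The conjugate exponent is $t'=1+1/\tau$. After splitting both measures into small pieces and applying similarities, we may assume
$$\operatorname{spt}\mu\subset B(0,\tfrac12),\qquad \operatorname{spt}\nu\subset B((3,0),\tfrac12).$$
Let $Y=[-1,1]^2$ and $d\sigma(x,w)=d\nu(x)\,dw$, with $w\in[-1,1]$. With $\phi$ as in Lemma 5, put $\psi=\phi-\phi_2$ and
$$Xf(x,w)=\int_Yf(y)\psi_\delta(\ell_w(x-y))\,dy.$$

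**Proposition 6.** *If $2t\le p<\infty$, then*
$$\int\|Xf(x,\cdot)\|_{L^p[-1,1]}\,d\nu(x)\lessapprox\delta^{1+\frac1p-\frac2t}\|f\|_{L^t(Y)}.$$

A strip of width $\theta$ has $\nu$-measure $\lesssim\theta^\tau$. Consequently, for $|b|\le1$ and intervals $I,J$ with $|I|=\delta\le\theta=|J|$,
$$\sigma\{(x,w):\ w\in J,\ \ell_w(x)-wb\in I\}\lesssim\delta\theta^\tau. \tag{12}$$
Indeed, $x$ is confined to a strip of width $O(\theta)$. For each $x$, the variable $w$ is confined to an interval of length at most $\delta$. Summing (12) over $I$ gives
$$\int_{w\in J}\omega_\delta(\ell_w(x-y))\,d\sigma\lesssim\theta^\tau\qquad(y\in Y). \tag{13}$$

**Lemma 7.** $\ \|X^*g\|_{L^{2/\tau}(Y)}^2\lessapprox\delta^{2\tau-1}\|g\|_{L^2(\sigma)}^2.$

*Proof.* We prove the dual bound $\|Xf\|_{L^2(\sigma)}^2\lessapprox\delta^{2\tau-1}\|f\|_q^2$, where $1/q=1-\tau/2$.

Take a Whitney decomposition of $[-1,1]^2$ into products $I\times I'$ of dyadic intervals of equal length $\rho\ge\delta$. Here $\operatorname{dist}(I,I')\ge\rho$ unless $\rho=\delta$, and each interval occurs $O(1)$ times. For $f$ supported in $\{y_1\in I\}$ and $f'$ supported in $\{y_1\in I'\}$, consider
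$$\mathcal B(f,f')=\int Xf\,\overline{Xf'}\,d\sigma.$$

*The $L^1$ bound.* The kernel of $\mathcal B$ is bounded by a multiple of
$$\int\omega_\delta(\ell_w(x-y))\,\omega_\delta(\ell_w(y-y'))\,d\sigma.$$
The second factor is $\lesssim\delta^{-1}(1+\rho|w-w_0|/\delta)^{-2}$ for some $w_0$. Applying (13) on intervals of length $\delta/\rho$ gives
$$|\mathcal B(f,f')|\lesssim\delta^{-1}(\delta/\rho)^\tau\|f\|_1\|f'\|_1.$$

*The $L^2$ bound.* Let $b$ be the centre of $I$, and set
$$H(w,z)=\int_Y f(y)\psi_\delta(z-w(y_1-b)-y_2)\,dy,\qquad (w,z)\in\mathbb R^2.$$
Then $Xf(x,w)=H(w,\ell_w(x)-wb)$. Since $\hat\psi$ vanishes near $0$,
$$\|H\|_2^2=\iint|\hat\psi(\delta\lambda)\hat f(\lambda w,\lambda)|^2\,d\lambda\,dw\lesssim\delta\|f\|_2^2.$$
The Fourier support of $H$ lies in a centred rectangle with sides $O(\rho/\delta)$ and $O(1/\delta)$. Tile the plane by $(\delta/\rho)\times\delta$ rectangles $R$. The Plancherel–Pólya inequality gives $\sum_R\sup_R|H|^2\lesssim\rho\delta^{-2}\|H\|_2^2$. By (12),
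$$\|Xf\|^2_{L^2(\sigma)}\lesssim\delta(\delta/\rho)^{\tau-1}\|f\|_2^2.$$
The same holds for $f'$, so
$$|\mathcal B(f,f')|\lesssim\delta(\delta/\rho)^{\tau-1}\|f\|_2\|f'\|_2.$$

Interpolation gives $|\mathcal B(f,f')|\lesssim\delta^{2\tau-1}\|f\|_q\|f'\|_q$. Sum over the pairs of each length, using $q\le2$, and then over the $O(\log(1/\delta))$ lengths. ∎

**Lemma 8.** *Let $\delta\le\kappa\le2$, and suppose $\int|g(x,w)|\,dw\le\kappa$ for all $x$. Assume that either $|g|\le1$ or $\kappa=\delta$. Then*
$$\int_Y|X^*g|^{t'}\lessapprox\kappa\,\delta\,(\kappa/\delta)^{1/(2\tau)}.$$

*Proof. Decomposition.* Fix a small $\varepsilon>0$ and an integer $K\ge3^{1/\varepsilon}$. Divide $[-1,1]$ repeatedly into $K$ equal parts. Stop at the last generation whose intervals have length at least $\delta^{1-\varepsilon}$, and call these intervals *terminal*.

Put $F_J=X^*(g1_{w\in J})$. For nonterminal $J$,
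$$|F_J|\le3\max_{J'}|F_{J'}|+K\max_{J',J''}\min\{|F_{J'}|,|F_{J''}|\}.$$
The first maximum is over the children of $J$, and the second is over pairs of distinct nonadjacent children. Iteration gives
$$\int_Y|X^*g|^{t'}\lesssim_\varepsilon\delta^{-\varepsilon t'}\Big(\sum_{J\text{ terminal}}\int_Y|F_J|^{t'}+\sum_J\sum_{J',J''}\int_Y\min\{|F_{J'}|,|F_{J''}|\}^{t'}\Big).$$

*Localisation.* Let $J$ have length $\theta$ and centre $w_J$. Tile the plane by strips $S=\ell_{w_J}^{-1}(I)$ with $|I|=\theta$, and put $S^*=\ell_{w_J}^{-1}(9I)$. If $y\in S\cap Y$, $x\notin S^*$ and $w\in J$, then $|\ell_w(x-y)|\ge\theta\ge\delta^{1-\varepsilon}$. So on $S\cap Y$ we may replace $g$, in $F_J$, $F_{J'}$ and $F_{J''}$, by
$$g_{J,S}=g\,1_{x\in S^*,\,w\in J},$$
at the cost of a negligible error $O(\delta^{10})$. We make this replacement.

Write $m=m_{J,S}=\|g_{J,S}\|_{L^1(\sigma)}$. Then $m\lesssim\kappa\theta^\tau$, and $\sum_{J,S}m_{J,S}\lesssim\kappa$ within each generation. It therefore suffices to bound the contribution of each pair $(J,S)$ by $\delta^{-O(\varepsilon)}m\,\delta(\kappa/\delta)^{1/(2\tau)}$.

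Under either hypothesis on $g$, we have $\int|g(x,w)\psi_\delta(\ell_w(x-y))|\,dw\lesssim1$. So the localised functions are all $\lesssim\nu(S^*)\lesssim\theta^\tau$.

*Terminal intervals.* Since $\|F_J\|_1\lesssim m$,
$$\int|F_J|^{t'}\lesssim m\theta^{\tau(t'-1)}=m\theta\lesssim_\varepsilon m\delta^{1-\varepsilon}.$$

*Other intervals.* Put $F=\min\{|F_{J'}|,|F_{J''}|\}$. We have
$$\int_{\mathbb R^2}|\psi_\delta(\ell_{w'}(x'-y))\,\psi_\delta(\ell_{w''}(x''-y))|\,dy=\frac{\|\psi\|_1^2}{|w'-w''|}.$$
Hence $\int F^2\le\int|F_{J'}F_{J''}|\lesssim_K m^2/\theta$.

If $\kappa=\delta$, then
$$\int F^{t'}\lesssim\theta^{\tau(t'-2)}m^2/\theta=\theta^{-\tau}m^2\lesssim m\delta.$$
If $|g|\le1$, then $\|g_{J,S}\|_{L^2(\sigma)}^2\le m$. Cauchy–Schwarz and Lemma 7 give
$$\int F^{t'}\le\Big(\int F^2\Big)^{1/2}\Big(\int F^{2/\tau}\Big)^{1/2}\lessapprox m\,\theta^{-1/2}(\delta^{2\tau-1}m)^{1/(2\tau)}\lesssim m\,\delta(\kappa/\delta)^{1/(2\tau)}.\qquad∎$$

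*Proof of Proposition 6.* By duality, it suffices to bound $\|X^*g\|_{t'}$ when $\|g(x,\cdot)\|_{p'}\le1$ for all $x$. Split $g$ into pieces indexed by dyadic $\kappa\in[\delta,2]$:

* $|g|\le1$, for $\kappa=2$;
* $\kappa^{-1/p'}<|g|\le(\kappa/2)^{-1/p'}$, for $2\delta\le\kappa\le1$;
* $|g|>\delta^{-1/p'}$, for $\kappa=\delta$.

By the inequalities of Chebyshev and Hölder, each piece multiplied by $\frac12\kappa^{1/p'}$ satisfies the hypotheses of Lemma 8. Its contribution to $\|X^*g\|_{t'}$ is therefore
$$\lessapprox\kappa^{-1/p'}\delta^{2/t'}(\kappa/\delta)^{1-\frac1{2t}}=\delta^{1+\frac1p-\frac2t}(\kappa/\delta)^{\frac1p-\frac1{2t}}\le\delta^{1+\frac1p-\frac2t}.\qquad∎$$

We now deduce the upper bound in Theorem 2. As $\delta\to0$, the functions $w\mapsto\int\phi_\delta(\ell_w(x-y))\,d\mu(y)$ converge as distributions to the image of $(x_1-y_1)^{-1}d\mu(y)$ under the map
$$y\mapsto-\frac{x_2-y_2}{x_1-y_1}\in[-\tfrac12,\tfrac12].$$
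This image measure lies in $L^p$ if and only if $\pi_x\mu$ does.

The dyadic increments of these functions are $\int\psi_\delta(\ell_w(x-y))\,d\mu(y)$. For $|w|\le1$ they are unchanged if $\mu$ is replaced by a smooth frequency truncation $f$ of $\mu$ to $|\xi|\le C/\delta$. As $f$ decays rapidly off $Y$, the increment equals $Xf+O(\delta)$.

We have $\|f\|_1\lesssim1$ and $\|f\|_2\lesssim\delta^{-u/2}$, so $\|f\|_t\lesssim\delta^{-u/t'}$. For $p\ge2t$, Proposition 6 gives
$$\int\|Xf(x,\cdot)\|_p\,d\nu(x)\lessapprox\delta^{s-1+\frac1p-\frac st}.$$
This is summable over dyadic $\delta$ when $t>t_p:=sp/(1+(s-1)p)$.

If $(2s-1)/(s-1)<p<p_*$, then $1<t_p<2$ and $p>2t_p$. Letting $t\downarrow t_p$ gives $D(p)\le t_p$. The case $p=p_*$ is trivial because $t_{p_*}=2$. The case $p=(2s-1)/(s-1)<p_*$ follows because $D$ is nondecreasing and $t_p$ is continuous in $p$.

## 6. Lower bounds

Put $n=d-1$. We repeatedly use
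$$\int_{\mathbb R^n}(|z|^2+a^2)^{-s/2}dz\sim|a|^{u-1}. \tag{14}$$

**The range $p<p_0$.** For each $s'\in(s,d)$ there is a compact set $K$ of dimension $s'$ such that $\mathcal H^{d-1}(\pi_xK)=0$ for a set of points $x\notin K$ of dimension $2(d-1)-s'$. See [O2, Section 2.2] and [O1, Section 1.2]. The set $K$ supports a nonzero measure of finite $s$-energy. Letting $s'\downarrow s$ gives $D(p)\ge2(d-1)-s$, which completes (a).

**The exponent $p_0$.** Let $b_k=k^{-1/p_0}$ and $m_k=b_k2^{-k(1-u)/2}$. Let $\mu$ spread mass $m_k$ uniformly on $[0,1]^n\times[2^{-k},2^{1-k}]$, for each $k\ge1$. By (14), and since $p_0<2$,
$$I_s(\mu)\lesssim\sum_{k\le l}m_km_l2^{k(1-u)}=\sum_{k\le l}b_kb_l2^{-(l-k)(1-u)/2}\lesssim\sum b_k^2<\infty.$$
For $x\in[3,4]^n\times\{0\}$, the $k$th piece projects into a band $\{e_d\sim2^{-k}\}$. These bands have bounded overlap, so Hölder's inequality gives
$$\|\pi_x\mu\|_{p_0}^{p_0}\gtrsim\sum m_k^{p_0}2^{k(p_0-1)}=\sum k^{-1}=\infty.$$
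Thus $D(p_0)\ge d-1=2d-s-2/p_0$.

The remaining lower bounds come from one construction.

**Proposition 9.** *Suppose that $\theta\ge0$, $0<\gamma<1$, and*
$$\gamma<\frac{1+n\theta}{p'},\qquad \gamma<\frac{2(1+n\theta)}{p'}-n\theta-(1-u)(1+\theta). \tag{15}$$
*Then $D(p)\ge n+\gamma$.*

*Proof.* For a large integer $N$ and a small fixed $\varepsilon>0$, put
$$\Delta=N^{-1/\gamma},\qquad \rho=\Delta^\theta,\qquad \delta=\rho\Delta,\qquad m=\Delta^{-\varepsilon}(\delta\rho^{n-1})^{1/p'}.$$
Let $\mu_N$ spread mass $m$ uniformly on each of the boxes
$$Q_i=(z_i+[0,\rho]^n)\times[i/N,\ i/N+\delta],\qquad 0\le i<N,$$
where the $z_i$ are independent and uniform in $[0,1]^n$.

By (14), each box has energy $\lesssim m^2\rho^{-n}\delta^{u-1}$. Also by (14), distinct boxes $Q_i,Q_{i'}$ have expected mutual energy $\lesssim m^2(|i-i'|/N)^{u-1}$. So for some choice of the $z_i$,
$$I_s(\mu_N)\lesssim(Nm)^2+Nm^2\rho^{-n}\delta^{u-1}.$$
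By (15), if $\varepsilon$ is small, this energy and the total mass $Nm$ are both bounded by a negative power of $N$.

Choose $N_k$ increasing sufficiently rapidly. Since $I_s^{1/2}$ satisfies the triangle inequality, $\mu=\sum_k\mu_{N_k}$ has finite mass and finite $s$-energy. The set
$$E=\bigcap_k\ \bigcup_{0\le i<N_k}\big[i/N_k,\ i/N_k+N_k^{-1/\gamma}\big]$$
has Hausdorff dimension $\gamma$; see [F, Examples 4.6 and 4.7].

Let $x\in[3,4]^n\times E$. For each $N=N_k$, choose $i$ with $|x_d-i/N|\le\Delta$. As $y$ ranges over $Q_i$, consider the vector $(y-x)/(x_1-y_1)$. Its first coordinate is constant, its next $n-1$ coordinates vary by $O(\rho)$, and its last coordinate varies by $O(\delta+\Delta\rho)=O(\delta)$. Hence $\mathcal H^n(\pi_xQ_i)\lesssim\delta\rho^{n-1}$.

By Hölder's inequality,
$$\|\pi_x\mu\|_p\gtrsim m(\delta\rho^{n-1})^{-1/p'}=\Delta^{-\varepsilon}.$$
This tends to infinity with $k$. Thus $S_p(\mu)\supset[3,4]^n\times E$, which has dimension $n+\gamma$. ∎

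We apply Proposition 9 three times.

* **$p_0<p\le p_1$.** Take $\theta=0$. Then (15) reduces to $\gamma<1+u-2/p$. Hence $D(p)\ge2d-s-2/p$, which completes (b).

* **$p>p_*$.** Both right sides in (15) tend to infinity with $\theta$, because $n(1-2/p)>1-u$. So every $\gamma<1$ is allowed, which proves (c).

* **$d=2$ and $p_1\le p\le p_*$.** Choose $\theta\ge0$ with $1+\theta=(s-1+1/p)^{-1}$. Both right sides in (15) then equal $t_p-1\le1$. Hence $D(p)\ge t_p$.

This completes the proofs of Theorems 1 and 2.

## References

[BG] J. Bourgain and L. Guth, *Bounds on oscillatory integral operators based on multilinear estimates*, Geom. Funct. Anal. 21 (2011).

[BL] J. Bergh and J. Löfström, *Interpolation Spaces*, Springer, 1976.

[CS1] M. Csörnyei and D. M. Stull, *Improved bounds for radial projections in the plane*, arXiv:2508.18228.

[CS2] M. Csörnyei and D. M. Stull, *Hyperplane incidences and distance sets in higher dimensions*, arXiv:2609.38742.

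[DOV] D. Dąbrowski, T. Orponen and M. Villa, *Integrability of orthogonal projections, and applications to Furstenberg sets*, Adv. Math. 407 (2022), 108567.

[F] K. Falconer, *Fractal Geometry: Mathematical Foundations and Applications*, 2nd ed., Wiley, 2003.

[GSW] L. Guth, N. Solomon and H. Wang, *Incidence estimates for well spaced tubes*, Geom. Funct. Anal. 29 (2019).

[L] B. Liu, *Mixed-norm of orthogonal projections and analytic interpolation on dimensions of measures*, Rev. Mat. Iberoam. 40 (2024), 827–858.

[O1] T. Orponen, *On the dimension and smoothness of radial projections*, Anal. PDE 12 (2019), 1273–1294.

[O2] T. Orponen, *A sharp exceptional set estimate for visibility*, Bull. London Math. Soc. 50 (2018).

[O3] T. Orponen, *A note on higher integrability of projections*, Bull. London Math. Soc. 57 (2025), 3699–3708.

[OSW] T. Orponen, P. Shmerkin and H. Wang, *Kaufman and Falconer estimates for radial projections and a continuum version of Beck's theorem*, Geom. Funct. Anal. 34 (2024).

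[PS] Y. Peres and W. Schlag, *Smoothness of projections, Bernoulli convolutions, and the dimension of exceptions*, Duke Math. J. 102 (2000), 193–251.

[Y] G. Yi, *Sharp finite mixed-norm ranges of orthogonal line projections in $\mathbb R^2$*, arXiv:2612.02699; *A full characterization of finite mixed-norm ranges of orthogonal line projections in $\mathbb R^d$*, arXiv:2612.02710.
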